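# Counter-Free Higher-Dimensional Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most basic theorems on finite automata now have counterparts for higher-dimensional automata (HDAs), but the McNaughton–Papert theorem has been transferred only in part. Erlich, Ledent and Ziemiański proved that counter-free HDAs accept first-order definable languages and left the converse open. The difficulty is that every cell of an HDA brings all its faces with it, and these faces may count.

We prove the converse: every first-order definable HDA language is accepted by an HDA whose transition relations are aperiodic. We also show that the stronger, cycle-based form of counter-freeness cannot always be achieved. The proof starts in a relaxed variant of HDAs and supplies the missing faces by a subset construction on all faces of a cube at once. The same construction gives exact and decidable characterizations of the languages of Büchi HDAs and of Muller HDAs.

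## 1 Introduction

Over the past five years, higher-dimensional automata (HDAs) have acquired a language theory [8], with theorems of Kleene [9], Myhill–Nerode [10], Büchi–Elgot–Trakhtenbrot [1] and Kamp [4] type. Where the classical picture is still incomplete, the cause tends to be the same: a cell cannot be added without its faces, and the faces carry unwanted paths.

In [7], Erlich, Ledent and Ziemiański take up the McNaughton–Papert theorem [12]. They prove that an HDA language is first-order (FO) definable iff it is aperiodic, and that counter-free HDAs accept only such languages. They leave open whether every FO-definable HDA language is accepted by a counter-free HDA, and explain why a direct attempt fails.

In [14], Passemard, Amrane and Fahrenberg run HDAs on infinite pomsets. Büchi acceptance turns out to be weaker than Muller acceptance, and neither captures all ω-rational languages. They ask which languages are captured and obtain necessary conditions. The two acceptance modes have since been shown to agree on *partial* HDAs [13], which leaves the question for HDAs unanswered.

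Finally, Bazille, Dubut, Fahrenberg and Ziemiański [3] compare HDAs with relaxed variants such as partial HDAs and ST-automata. Their method is to perform classical word constructions in a relaxed model, and to connect that model with cubical ones through sparse paths, keeping as few faces as possible. This gives a Kleene theorem and a subset construction for partial HDAs.

Here we also translate from a relaxed model, in our case all the way to HDAs, and we use the sparse paths of [3] for Muller acceptance. From an ST-automaton we build an HDA, its *completion*, whose cells are cubes with a set of states on every face. We show that a path through a completion exists as soon as finitely many conditions on its two ends hold. This lets us control the paths through the added faces.

Specifically, we answer the question of [7]. For nondeterministic automata, absence of counters may be required of the transition relations or, more strongly, of the individual cycles [6]. The answer is yes in the first sense (Theorem 6.2) and no in the second (Proposition 6.4). The positive result extends to every variety of finite groups (Theorem 6.3). We then answer the question of [14] for both acceptance modes (Theorems 7.2 and 7.4).

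Several ingredients have precedents. In dimension one, the completion is a close relative of the universal automaton [5, 11], and in general it has the form of a cubical nerve. Track objects come from [8, 9]. The idea of comparing ipomsets after deleting interface events comes from the strong equivalence of [10].

## 2 Pomsets with Interfaces

Fix a finite alphabet $\Sigma$. A *conclist* is a finite $\Sigma$-labelled set with a strict total order $\dashrightarrow$, the *event order*. An *ipomset* is a finite $\Sigma$-labelled set $P$ of *events*, equipped with

- an interval order $<$, called *precedence*;
- an acyclic relation $\dashrightarrow$ which orients exactly the pairs of distinct $<$-incomparable events;
- a *source* $S_P$ consisting of minimal events and a *target* $T_P$ consisting of maximal events.

Every antichain of $P$ is thus a conclist. We identify isomorphic ipomsets and write $P:U\to V$ if $S_P=U$ and $T_P=V$. If $U=V$, then $P$ is a *loop on* $U$. An event is *inner* if it lies in neither interface.

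Finite HDAs have bounded dimension. We therefore fix $k$ and assume throughout that *all conclists and antichains have at most $k$ elements*.

The *gluing* $PQ:U\to W$ of $P:U\to V$ and $Q:V\to W$ identifies $T_P$ with $S_Q$, takes the union of the relations, and puts every event of $P\setminus T_P$ before every event of $Q\setminus S_Q$. It is associative, and its units are the *identities* $\mathrm{id}_U$, in which every event lies in both interfaces.

We write $P\sqsubseteq Q$ (*subsumption*) if some bijection $P\to Q$ preserves labels and event order, maps interfaces onto interfaces, and reflects precedence. Gluing is monotone for $\sqsubseteq$.

A *starter* is an ipomset with $T_P=P$, and a *terminator* is one with $S_P=P$. They are *proper* if they are not identities. Every non-identity ipomset is a gluing of an alternating sequence of proper starters and terminators in exactly one way, called its *sparse decomposition* [10].

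For a set $Z$ of events, $P-Z$ is the ipomset induced on the events outside $Z$. Directly from the definition of gluing,
$$PQ-Z=(P-Z)(Q-Z).\tag{1}$$

A loop $P$ on $U$ determines an order-preserving partial injection $\pi_P$ on $U$. It sends the source position of each event of $S_P\cap T_P$ to its target position, so $\pi_{PQ}=\pi_Q\circ\pi_P$.

We say that $P$ *fixes* $C\subseteq U$ if $\pi_P(u)=u$ for all $u\in C$. In that case we regard $C$ as a set of events of $P$, and $P-D$ is a loop on $U\setminus D$ for every $D\subseteq C$. A *$C$-loop* is a non-identity loop for which $\pi_P$ is the partial identity with domain $C$.

**Lemma 2.1.** *A gluing of $k+1$ non-identity loops has an inner event. If $P$ is a non-identity loop and $C$ is the set of fixed points of $\pi_P$, then $P^{k+1}$ is a $C$-loop.*

*Proof.* A non-identity loop has an event outside its source, because its two interfaces have the same size. A gluing of $k+1$ such loops thus has at least $k+1$ events outside its source, and at most $k$ of them lie in its target. For $u\notin C$, the orbit of $u$ under $\pi_P$ is strictly monotone, so $\pi_P^{k+1}(u)$ is undefined. ∎

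## 3 HDAs and ST-Automata

### 3.1 Paths and Languages

A *precubical set* $X$ has a set $X[U]$ of *cells* for each conclist $U$, and *face maps* $\delta_{A,B}:X[U]\to X[U\setminus(A\cup B)]$ for disjoint $A,B\subseteq U$. These satisfy $\delta_{\emptyset,\emptyset}=\mathrm{id}$ and $\delta_{C,D}\delta_{A,B}=\delta_{A\cup C,B\cup D}$. We write $\mathrm{ev}(x)=U$ for $x\in X[U]$. *Precubical maps* preserve $\mathrm{ev}$ and faces. Products are given by $(X\times Y)[U]=X[U]\times Y[U]$.

An *upstep* $\delta_{A,\emptyset}x\to x$ is labelled by the starter $\mathrm{ev}(x)\setminus A\to\mathrm{ev}(x)$ which starts $A$. A *downstep* $x\to\delta_{\emptyset,B}x$ is labelled by the terminator which ends $B$. A *path* is a sequence of steps, labelled by the gluing of their labels, or by an identity if it has no steps.

We write $x\xrightarrow{P}y$ if some path from $x$ to $y$ has label $P$. Consecutive steps of the same kind can be merged, so a single step suffices when $P$ is a starter or a terminator.

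**Definition 3.1.** An *HDA* is a finite precubical set $X$ with sets of *initial* and *accepting* cells. Its language $L(X)$ consists of the labels of paths from initial to accepting cells. Such languages are called *regular*.

### 3.2 Track Objects

The *track object* $\square^P$ is the precubical set of all functions $c:P\to\{0,\frac12,1\}$ such that
$$e<e'\text{ and }c(e')>0\quad\text{imply}\quad c(e)=1.$$
The three values mean "not started", "running" and "terminated". We put $\mathrm{ev}(c)=c^{-1}(\frac12)$, and $\delta_{A,B}$ changes the values to $0$ on $A$ and to $1$ on $B$. Cells are ordered pointwise, and they increase along paths.

For a conclist $U$, the *cube* $\square^U$ consists of all functions $U\to\{0,\frac12,1\}$. Its *centre* $o$ is the constant $\frac12$. Each $x\in X[U]$ gives a precubical map $\square^U\to X$, namely
$$f\mapsto\partial_fx=\delta_{f^{-1}(0),f^{-1}(1)}\,x.$$

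For $P:U\to V$, the *source cube* and *target cube* of $\square^P$ are the images of the embeddings $f\mapsto f^-$ of $\square^U$ and $g\mapsto g^+$ of $\square^V$. Here $f^-$ extends $f$ by $0$ and $g^+$ extends $g$ by $1$. Put $s_P=o^-$ and $t_P=o^+$.

**Lemma 3.2.** *Let $x,y,z$ be cells of a precubical set $X$.*

1. *$x\xrightarrow{P}y$ iff some precubical map $\square^P\to X$ sends $s_P$ to $x$ and $t_P$ to $y$.*
2. *In $\square^{PQ}$, the cells which are $0$ outside $P$ form a copy of $\square^P$, and those which are $1$ outside $Q$ form a copy of $\square^Q$. In these copies, $s_P=s_{PQ}$, $t_P=s_Q$ and $t_Q=t_{PQ}$.*
3. *$x\xrightarrow{PQ}z$ iff $x\xrightarrow{P}y'\xrightarrow{Q}z$ for some $y'$.*
4. *If $x\xrightarrow{Q}y$ and $P\sqsubseteq Q$, then $x\xrightarrow{P}y$.*

*Proof.* Item 1 is [9, Prop. 8.2], and item 2 follows from the definition of gluing. Together they give item 3. Item 4 follows from item 1, since $P\sqsubseteq Q$ makes $\square^P$ a precubical subset of $\square^Q$ with $s_P=s_Q$ and $t_P=t_Q$. ∎

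For cells $c\le d$ of $\square^P$, the *segment* $P[c,d]$ is the ipomset on $\{e\mid c(e)<1,\ d(e)>0\}$ with the induced relations, source $c^{-1}(\frac12)$ and target $d^{-1}(\frac12)$. Note that $P[s_P,t_P]=P$.

**Lemma 3.3.** *In $\square^P$ we have $c\xrightarrow{R}d$ iff $c\le d$ and $R\sqsubseteq P[c,d]$.*

*Proof.* Let $c\le d$. Outside the segment, $c$ and $d$ agree and take values in $\{0,1\}$. Extend a cell of $\square^{P[c,d]}$ by these values. To see that the result is a cell of $\square^P$, let $e<e'$, where $e'$ has positive value and the two events are not both in the segment.

- If $e'$ is outside, then $c(e')=1$. Hence $c(e)=1$, and $e$ is outside with value $1$.
- If only $e$ is outside, then $d(e')>0$, so the value of $e$ is $d(e)=1$.

Extension is thus a precubical map which sends $s_{P[c,d]}$ to $c$ and $t_{P[c,d]}$ to $d$. Lemma 3.2 now gives the "if" direction.

Conversely, a path of at most one step from $c$ to $d$ has label $P[c,d]$. By induction, it suffices to show $P[c,d]\,P[d,d']\sqsubseteq P[c,d']$ for $c\le d\le d'$. The two factors overlap in $d^{-1}(\frac12)$, both sides have the same events and interfaces, and the event order on the left is inherited from $P$.

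Let $e<e'$ in $P[c,d']$. If $d(e')>0$, then $d(e)=1$ and both events lie in the first factor. If $d(e)<1$, then $d(e')=0$ and both lie in the second. Otherwise $d(e)=1$ and $d(e')=0$, and the gluing puts $e$ before $e'$. ∎

### 3.3 Ordered ST-Automata

ST-automata read starters and terminators but have no face maps [3]. We use deterministic ones in which the effect of a word depends only on its gluing (compare the modules of [7]), and we order their states.

**Definition 3.4.** An *ordered ST-automaton* $\mathcal A$ has a finite poset $\mathcal A[U]$ of states for each conclist $U$, and a monotone map $\mathcal A[U]\to\mathcal A[V]$, $q\mapsto qP$, for each $P:U\to V$. We require $q\,\mathrm{id}_U=q$ and $(qP)Q=q(PQ)$. We say that $\mathcal A$ *respects subsumption* if $P\sqsubseteq Q$ implies $qP\le qQ$.

Given initial states $i_U\in\mathcal A[U]$ and a down-closed set $F$ of states, we put $L(\mathcal A)=\{P\mid i_{S_P}P\in F\}$.

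Suppose that $L$ has finitely many quotients $P\backslash L=\{Q\mid PQ\in L\}$. By Lemma 3.2(3), every regular language does. The *quotient automaton* $\mathcal A_L$ is given by
$$\mathcal A_L[V]=\{P\backslash L\mid T_P=V\},\qquad qP=P\backslash q,\qquad q\le q'\iff q\supseteq q'.$$
Its initial states are the $\mathrm{id}_U\backslash L$, and $F$ consists of the quotients containing an identity. It accepts $L$, and it respects subsumption if $L$ is closed under subsumption.

### 3.4 Counters

For an HDA $X$, let $\tau_X(P)=\{(x,y)\mid x\xrightarrow{P}y\}$. By Lemma 3.2(3), the relations $\tau_X(P)$ for loops $P$ on $U$ form a finite monoid $M_U(X)$.

For a regular language $L$, let $M_U(L)$ be the monoid of maps by which loops on $U$ act on $\mathcal A_L[U]$. Two loops act in the same way iff exchanging them, in any context, preserves membership in $L$. These are therefore the endomorphism monoids of the syntactic category of $L$.

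**Definition 3.5.** An HDA $X$ is *counter-free* if there is $n\ge1$ such that $\tau_X(P^n)=\tau_X(P^{n+1})$ for all loops $P$. It is *strongly counter-free* if $x\xrightarrow{P^m}x$ with $m\ge1$ implies $x\xrightarrow{P}x$. A regular language $L$ is *aperiodic* if there is $n\ge1$ such that $P^n$ and $P^{n+1}$ act in the same way on $\mathcal A_L$ for all loops $P$.

For word automata, the two conditions on $X$ appear in [6] under the names "aperiodic" and "counter-free", and they define the same languages.

FO formulas quantify over events and use $<$, $\dashrightarrow$, the labels and the two interfaces.

**Theorem 3.6** ([7])**.** *A regular language is FO-definable iff it is aperiodic.*

## 4 Example

The following example shows the obstacle and suggests how to overcome it. Let $J$ consist of two concurrent $a$-events, with empty interfaces. As observed in [7], the subsumption $aa\sqsubseteq J$ can introduce counting.

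Consider the FO-definable, subsumption-closed language
$$L=\{J,a\}^*\ \cup\ \{J,a\}^*\,a\,\{J,a\}^*\,b.$$
It is accepted by the automaton below, where $p$ is initial and all states are accepting:
$$p\xrightarrow{J}p,\qquad p\xrightarrow{a}q,\qquad q\xrightarrow{J,\,a}q,\qquad q\xrightarrow{b}r.$$
This automaton has no counter. As in [3], it becomes a partial HDA if each $J$-transition is replaced by a square whose only faces are its lowest and highest corner.

Adding the missing faces freely gives an HDA for $L$. In it, however, $p\xrightarrow{a^n}p$ holds iff $n$ is even. The offending edges cannot be removed, since the square needs them.

Instead we can *add* an $a$-loop at $p$. This destroys the parity, and it preserves the language because everything accepted from $p$ is also accepted from $q$. The completion makes harmless additions of this kind systematically, in all dimensions.

## 5 Completion

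Fix an ordered ST-automaton $\mathcal A$. We write ${\downarrow}K$ for the down-closure of a set $K$ of states.

**Definition 5.1.** A *valuation* on a precubical set $Z$ assigns a down-closed set $v(z)\subseteq\mathcal A[\mathrm{ev}(z)]$ to each cell $z$, such that
$$v(z)R\subseteq v(z')\quad\text{for every step }z\xrightarrow{R}z'.\tag{2}$$
The *completion* $N=N(\mathcal A)$ is the precubical set in which $N[U]$ is the set of valuations on $\square^U$. The face map $\delta_{A,B}$ is restriction to the subcube of functions which are $0$ on $A$ and $1$ on $B$.

Condition (2) extends from steps to paths, and valuations pull back along precubical maps. The completion is finite: if each $\mathcal A[V]$ has at most $m$ states, then $|N[U]|\le2^{m3^{|U|}}$.

The *core* of $x\in N[U]$ is $\langle x\rangle=x(o)$. Note that $\langle\partial_fx\rangle=x(f)$.

**Lemma 5.2.** *The assignment $x\mapsto\langle x\rangle$ is a valuation on $N$. Every valuation $v$ on $Z$ gives a precubical map $h_v:Z\to N$ with $h_v(z)(f)=v(\partial_fz)$.*

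*Proof.* Every step of $N$ is the image, under some map $f\mapsto\partial_fx$, of a step into or out of the centre of a cube. So (2) for cores follows from (2) for $x$.

For the second claim, $h_v(z)$ is the pullback of $v$ along $f\mapsto\partial_fz$ and hence a valuation. The map $h_v$ commutes with faces by the precubical identity. ∎

Suppose that sets $b(z)\subseteq\mathcal A[\mathrm{ev}(z)]$ are given on some cells of $Z$. As the action is monotone,
$$v(c)={\downarrow}\bigcup\{b(z)R\mid z\xrightarrow{R}c\}$$
is a valuation, which we call the one *generated* by $b$.

For $P:U\to V$ and $q\in\mathcal A[U]$, let $v$ be the valuation on $\square^P$ generated by $b(s_P)=\{q\}$, and define $\rho(q,P)=h_v(t_P)\in N[V]$.

**Lemma 5.3.** *We have $\langle\rho(q,P)\rangle={\downarrow}\{qR\mid R\sqsubseteq P\}$ and $\rho(q,P)\xrightarrow{Q}\rho(q,PQ)$.*

*Proof.* The first claim is Lemma 3.3 for $s_P$ and $t_P$.

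For the second, let $v$ be the valuation on $\square^{PQ}$ generated by $\{q\}$ at $s_{PQ}$. Cells increase along paths, so a path which ends in the copy of $\square^P$ lies entirely in it. Hence $h_v(t_P)=\rho(q,P)$. Now apply $h_v$ to a path $t_P=s_Q\xrightarrow{Q}t_{PQ}$. ∎

If $\mathcal A$ has initial and accepting states, we call $x\in N[U]$ initial if $i_U\in\langle x\rangle$, and accepting if $\langle x\rangle\subseteq F$.

**Proposition 5.4.** *$L(N)=\{P\mid R\in L(\mathcal A)\text{ for all }R\sqsubseteq P\}$. In particular, $N(\mathcal A_L)$ accepts $L$ whenever $L$ is subsumption-closed and has finitely many quotients.*

*Proof.* Let $x\xrightarrow{P}y$ with $x\in N[U]$ initial and $y$ accepting. For $R\sqsubseteq P$ we have $x\xrightarrow{R}y$, so $i_UR\in\langle y\rangle\subseteq F$ by Lemma 5.2.

Conversely, suppose that $i_UR\in F$ for all $R\sqsubseteq P$. By Lemma 5.3, there is a path $\rho(i_U,\mathrm{id}_U)\xrightarrow{P}\rho(i_U,P)$, and it leads from an initial to an accepting cell. ∎

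The next lemma is our main tool. It describes the paths between arbitrary cells of $N$, including cells that lie on no accepting path.

**Lemma 5.5.** *Let $P:U\to V$ have an inner event, and let $x\in N[U]$ and $y\in N[V]$. Then $x\xrightarrow{P}y$ iff*
$$x(f)R\subseteq y(g)\quad\text{whenever }f^-\xrightarrow{R}g^+\text{ in }\square^P.\tag{3}$$
*If $\mathcal A$ respects subsumption, then (3) is equivalent to*
$$x(f)\,P[f^-,g^+]\subseteq y(g)\quad\text{whenever }f^-\le g^+.\tag{4}$$

*Proof.* If $x\xrightarrow{P}y$, take $h:\square^P\to N$ as in Lemma 3.2(1). The valuation $c\mapsto\langle h(c)\rangle$ has value $x(f)$ at $f^-$ and $y(g)$ at $g^+$. This gives (3).

Assume (3). An inner event has value $0$ on the source cube and value $1$ on the target cube. So the two cubes are disjoint, and no path leads from the second to the first. Define $b(f^-)=x(f)$ and $b(g^+)=y(g)$, and let $v$ be the valuation generated by $b$.

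We claim that $v$ extends $b$. Constant paths give $b\subseteq v$. Since the values of $b$ are down-closed, it remains to check that $b(z)R\subseteq b(z')$ for every path $z\xrightarrow{R}z'$ between cells of the two cubes.

- If $z'$ is in the source cube, then the whole path is, and we use that $x$ is a valuation.
- If $z$ is in the target cube, then the whole path is, and we use that $y$ is a valuation.
- The remaining case is (3).

Thus $h_v(s_P)=x$ and $h_v(t_P)=y$, and so $x\xrightarrow{P}y$.

By Lemma 3.3, the labels in (3) are exactly the $R\sqsubseteq P[f^-,g^+]$ with $f^-\le g^+$. The last claim follows because $y(g)$ is down-closed. ∎

## 6 A McNaughton–Papert Theorem for HDAs

Fix a regular language $L$, and put $N=N(\mathcal A_L)$ and $\tau=\tau_N$. Since $\mathcal A_L$ respects subsumption, criterion (4) applies. It expresses $\tau(P)$ through the actions of finitely many segments of $P$. For a power of a loop, these segments are again powers of loops, up to a bounded prefix and suffix. The next lemma makes this precise.

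**Lemma 6.1.** *Let $E$ be a $C$-loop on $U$ with an inner event, and let $P$ and $P'$ be loops on $U$ which fix $C$. If $P-D$ and $P'-D$ act in the same way on $\mathcal A_L$ for every $D\subseteq C$, then $\tau(EPE)=\tau(EP'E)$.*

*Proof.* The ipomset $W=EPE$ is a $C$-loop with an inner event. The events of $C$ run through all three factors. The other source events of $W$ occur only in the first factor, and the other target events only in the last.

Let $f,g\in\square^U$. On an event outside $C$, either $f^-$ is $0$ or $g^+$ is $1$. So $f^-\le g^+$ holds in $\square^W$ iff $f\le g$ on $C$, a condition which does not involve $P$. Assume that it holds, and put
$$D=\{u\in C\mid f(u)=1\text{ or }g(u)=0\}.$$

The segment $W[f^-,g^+]$ is obtained from $W$ by deleting the source events in $f^{-1}(1)$ and the target events in $g^{-1}(0)$, and then shrinking the two interfaces to $f^{-1}(\frac12)$ and $g^{-1}(\frac12)$. The deleted events which occur in the middle factor are exactly those of $D$. By (1),
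$$W[f^-,g^+]=E'\,(P-D)\,E''.$$
Here $E'$ is $E-(f^{-1}(1)\cup D)$ with its source shrunk to $f^{-1}(\frac12)$, and $E''$ is $E-(g^{-1}(0)\cup D)$ with its target shrunk to $g^{-1}(\frac12)$.

None of $D$, $E'$ and $E''$ depends on $P$. Hence condition (4) is the same for $EPE$ and for $EP'E$, and Lemma 5.5 concludes the proof. ∎

**Theorem 6.2.** *For a regular language $L$, the following are equivalent:*

1. *$L$ is FO-definable;*
2. *$L$ is aperiodic;*
3. *$N(\mathcal A_L)$ is counter-free;*
4. *$L$ is accepted by a counter-free HDA.*

*If the exponent $n$ witnesses item 2, then $n+2k+2$ witnesses item 3.*

*Proof.* Items 1 and 2 are equivalent by Theorem 3.6, and 3 implies 4 by Proposition 5.4. If $X$ accepts $L$, then loops with the same relation $\tau_X$ are interchangeable in $L$ by Lemma 3.2(3). So 4 implies 2.

Assume 2, with exponent $n$. Identities need no attention, so let $P$ be a non-identity loop and $C$ the set of fixed points of $\pi_P$. By Lemma 2.1, $E=P^{k+1}$ is a $C$-loop with an inner event. For every $D\subseteq C$, the loops
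$$P^n-D=(P-D)^n\qquad\text{and}\qquad P^{n+1}-D=(P-D)^{n+1}$$
act in the same way on $\mathcal A_L$. Lemma 6.1 gives $\tau(P^{n+2k+2})=\tau(P^{n+2k+3})$. ∎

A finite monoid is aperiodic iff every group contained in it is trivial. The theorem is therefore the first case of a more general statement. A *variety* of finite groups is a nonempty class closed under subgroups, homomorphic images and finite products.

**Theorem 6.3.** *Let $\mathbf H$ be a variety of finite groups. A regular language $L$ is accepted by an HDA $X$ such that all groups in the monoids $M_U(X)$ belong to $\mathbf H$ iff all groups in the monoids $M_U(L)$ belong to $\mathbf H$. In that case one may take $X=N(\mathcal A_L)$.*

*Proof.* We use the standard fact that if a finite semigroup maps homomorphically onto a group, then one of its subgroups does. If $X$ accepts $L$, then $M_U(L)$ is a quotient of $M_U(X)$. This gives the "only if" direction.

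Conversely, let $G$ be a nontrivial group in $M_U(N)$. Let $S$ be the semigroup of non-identity loops $P$ on $U$ with $\tau(P)\in G$. Then $\tau(S)$ contains all non-neutral elements of $G$, so $\tau(S)=G$.

The image of $S$ under $P\mapsto(\tau(P),\pi_P)$ is finite, so it has a subgroup which maps onto $G$. The second components of that subgroup form a group of order-preserving partial injections of a finite chain. Such a group consists of a single partial identity, say with domain $C$. Hence the semigroup $S_C$ of $C$-loops in $S$ still maps onto $G$.

Let $\varphi:S_C\to\prod_{D\subseteq C}M_{U\setminus D}(L)$ record the actions of the loops $P-D$. It is a morphism by (1). Choose a subgroup $G'$ of the image of $(\tau,\varphi)$ which maps onto $G$, and choose $E\in S_C$ representing its neutral element. After replacing $E$ by $E^{k+1}$, we may assume that $E$ has an inner event.

If $P\in S_C$ represents an element of $G'$ and $\varphi(P)=\varphi(E)$, then Lemma 6.1 gives
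$$\tau(P)=\tau(EPE)=\tau(EEE)=\tau(E).$$
So the second projection of $G'$ has trivial kernel, and $G'$ embeds into a product of groups contained in the monoids $M_{U\setminus D}(L)$. Thus $G'\in\mathbf H$, and hence $G\in\mathbf H$. ∎

In contrast to the situation for words, "counter-free" cannot be replaced by "strongly counter-free" in Theorem 6.2.

**Proposition 6.4.** *The language $K=\{J,aa,aaa\}^*$ is regular and FO-definable, but no strongly counter-free HDA accepts it.*

*Proof.* For an HDA accepting $K$, identify the lowest and highest corner of a $J$-square, attach a cycle of three $a$-edges at that vertex, and make the vertex initial and accepting.

Call an event *solitary* if it is concurrent with no other. An ipomset lies in $K$ iff its interfaces are empty, all its labels are $a$, every event is concurrent with at most one other, and every solitary event has a solitary immediate predecessor or successor. This condition is first-order.

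Suppose that a strongly counter-free HDA accepts $K$. By Lemma 3.2(3), applied to a high power of $J$, there are $m\ge1$ and an accepting path
$$x_0\xrightarrow{J^i}x\xrightarrow{J^m}x\xrightarrow{J^j}x_1.$$
As $a^{2m}\sqsubseteq J^m$, we get $x\xrightarrow{a^{2m}}x$ and hence $x\xrightarrow{a}x$. So $J^iaJ^j$ is accepted, although it is not in $K$. ∎

## 7 Infinite Paths

Let $\Gamma$ be the finite alphabet of proper starters and terminators. An *ω-ipomset* is the gluing of a composable word in $\Gamma^\omega$. Merging each maximal run of starters or of terminators turns such a word into its *sparse form*. Two words have the same gluing iff they have the same sparse form [14].

An infinite path of proper steps from an initial cell need not be sparse. It is accepting in a *Büchi HDA* if it visits some accepting cell infinitely often. It is accepting in a *Muller HDA* if the set of cells it visits infinitely often belongs to a given table.

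Call a set $L$ of ω-ipomsets *ST-regular* if it is the set of gluings of an ω-regular set of composable words. Languages of Büchi and Muller HDAs are clearly ST-regular. Let $W(L)$ be the set of *all* words whose gluing lies in $L$. Runs have length at most $k$, so a finite transducer computes sparse forms. Hence $W(L)$ is effectively ω-regular whenever $L$ is ST-regular.

The necessity of the conditions below is essentially contained in [14]. What is new is their sufficiency and decidability.

### 7.1 Büchi Acceptance

A *factorization* $P_0P_1\cdots$ of an ω-ipomset has finite non-identity factors. A *coarsening* groups consecutive factors into finite blocks. The factorization is *$L$-robust* if $R_0R_1\cdots\in L$ for every coarsening $P'_0P'_1\cdots$ and all $R_j\sqsubseteq P'_j$. Let $L^\circ\subseteq L$ be the set of ω-ipomsets which have an $L$-robust factorization.

**Lemma 7.1.** *If $L$ is ST-regular, then one can construct a Büchi HDA for $L^\circ$.*

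*Proof.* The syntactic congruence of $W(L)$ on $\Gamma^+$ is computable and has finite index. Replacing every factor of an infinite product by a congruent one preserves membership in $W(L)$ [2, 15]. Words with the same gluing are congruent. We thus obtain a finite congruence on ipomsets, in which congruent ipomsets have the same interfaces and each identity forms a class of its own.

Let $\mathcal A[V]$ be the set of classes $[P]$ with $T_P=V$, ordered discretely, with $[P]Q=[PQ]$. Put $X=N(\mathcal A)\times N(\mathcal A)$. By Lemma 3.2(1), the relation $\xrightarrow{P}$ holds in $X$ iff it holds in both components.

Declare $(x,y)\in X[U]$ initial if $[\mathrm{id}_U]\in\langle x\rangle$. Declare it accepting if

- $[\mathrm{id}_U]\in\langle y\rangle$, and
- $R_0R_1\cdots\in L$ for all non-identities $R_j$ such that $[R_0]\in\langle x\rangle$ and, for $j\ge1$, $R_j$ is a loop on $U$ with $[R_j]\in\langle y\rangle$.

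The second condition is an inclusion of ω-regular languages and hence decidable.

Given an accepting path, cut it at its visits, after the first step, to a recurring accepting cell $(x,y)$. Take any coarsening of the resulting factorization and any $R_j$ subsumed by its factors. By Lemma 3.2(4), $R_0$ leads from an initial cell to $(x,y)$, and each further $R_j$ leads from $(x,y)$ to itself. Lemma 5.2 gives $[R_0]\in\langle x\rangle$ and $[R_j]\in\langle y\rangle$ for $j\ge1$. So the factorization is $L$-robust.

Conversely, let $P_0P_1\cdots$ be $L$-robust, and abbreviate $\rho([\mathrm{id}_{S_P}],P)$ to $\rho(P)$. Colour each pair $1\le i<j$ by
$$\big(\rho(P_0\cdots P_{i-1}),\ \rho(P_i\cdots P_{j-1})\big).$$
Coarsening preserves robustness. By Ramsey's theorem, we may therefore assume that there are cells $x$ and $y$ with
$$\rho(P_0\cdots P_j)=x\quad(j\ge0),\qquad\rho(P_i\cdots P_j)=y\quad(1\le i\le j).$$
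The $P_j$ with $j\ge1$ are then loops on $U=\mathrm{ev}(x)$. After a further coarsening, they all have inner events, by Lemma 2.1.

Put $\iota=\rho(\mathrm{id}_U)$. For $j\ge2$, Lemma 5.3 gives $x\xrightarrow{P_j}x$, $\iota\xrightarrow{P_j}y$ and $y\xrightarrow{P_j}y$. The pointwise union $y'=\iota\cup y$ is a valuation, and criterion (3) yields $y'\xrightarrow{P_j}y'$. The same criterion yields $\emptyset\xrightarrow{P_0P_1}y'$ for the everywhere empty valuation. So there is a path
$$\big(\rho(\mathrm{id}_{S_{P_0}}),\emptyset\big)\xrightarrow{P_0P_1}(x,y')\xrightarrow{P_2}(x,y')\xrightarrow{P_3}\cdots$$
from an initial cell.

It remains to see that $(x,y')$ is accepting. By Lemma 5.3, $\langle x\rangle=\{[R]\mid R\sqsubseteq P_0\}$, and for every $j\ge1$,
$$\langle y'\rangle=\{[\mathrm{id}_U]\}\cup\{[R]\mid R\sqsubseteq P_j\}.$$
Each product in the acceptance condition is thus factorwise congruent to one which lies in $L$ by robustness. ∎

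**Theorem 7.2.** *For a set $L$ of ω-ipomsets, the following are equivalent:*

1. *$L$ is accepted by a Büchi HDA;*
2. *$L$ is a finite union of sets $KM^\omega$, where $K$ and $M$ are regular, all their elements have one and the same target, $M$ consists of non-identity loops, $KM\subseteq K$ and $MM\subseteq M$;*
3. *$L$ is ST-regular and $L=L^\circ$.*

*These conditions are decidable for ST-regular $L$.*

*Proof.* Assume 1. For each accepting cell $x$, let $K$ consist of the labels of paths from initial cells to $x$, and let $M$ consist of the non-identity labels of paths from $x$ to $x$. Both are subsumption-closed and have finitely many quotients, so they are regular by Proposition 5.4. This gives 2.

Assume 2. Then $L$ is ST-regular. Every element of $KM^\omega$ has a factorization with first factor in $K$ and all others in $M$. This property survives coarsening and passing to subsumed factors, so 3 holds.

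By Lemma 7.1, 3 implies 1. To decide 3, compare the ω-regular languages $W(L)$ and $W(L^\circ)$. ∎

### 7.2 Muller Acceptance

A Muller table can confine a path to chosen cells from some point on. We use this to impose the sparse paths of the exploded partial HDAs of [3], while the completion accounts for the finite prefix.

**Theorem 7.3.** *A set $L$ of ω-ipomsets is accepted by a Muller HDA iff it is ST-regular and, for all finite $P$,*
$$PQ\in L\ \text{ and }\ R\sqsubseteq P\quad\text{imply}\quad RQ\in L.\tag{5}$$
*Condition (5) is decidable for ST-regular $L$.*

*Proof.* Let a path $\alpha$ of a Muller HDA accept $PQ$, and let $R\sqsubseteq P$. Choose a word for $PQ$ which has a word for $P$ as a prefix. It has the same sparse form as the word of $\alpha$. Cutting both words after the same, sufficiently large, number of maximal runs gives $Q=Q'Q''$, where a prefix of $\alpha$ has label $PQ'$ and the rest has label $Q''$. By Lemma 3.2(4), that prefix can be replaced by a path labelled $RQ'$. This proves (5).

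Conversely, let $L$ be ST-regular and satisfy (5). Define $\mathcal A_L$ and its initial states as in Section 3.3, the quotients now being sets of ω-ipomsets. It is finite and computable because $W(L)$ is ω-regular. Let $\mathcal D$ be a deterministic Muller automaton for $W(L)$ [15].

A *marking* of $\square^U$ is a partial map $m$ to the states of $\mathcal D$ such that $m(g)=m(f)\cdot R$ for every proper step $f\xrightarrow{R}g$ at both ends of which $m$ is defined. Under restriction to subcubes, the markings form a finite precubical set $Y$.

Put $X=N(\mathcal A_L)\times Y$, and declare $(x,m)\in X[U]$ initial if $i_U\in\langle x\rangle$. Call $(x,m)$ *safe* if $m(o)$ is defined and every word accepted by $\mathcal D$ from $m(o)$ has a gluing which lies in every $q\in\langle x\rangle$. The table of $X$ consists of the sets of safe cells whose states $m(o)$ form a set in the table of $\mathcal D$.

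Consider an accepting path of $X$. After a prefix with label $P$, ending in $(x,m)$, say, it stays among safe cells, $(x,m)$ included. Steps between safe cells update the state at the centre as $\mathcal D$ does. So $\mathcal D$ accepts the remaining word from $m(o)$. Since $P\backslash L\in\langle x\rangle$ by Lemma 5.2, safety shows that the label of the whole path lies in $L$.

Now let $R_1R_2\cdots$ be the sparse word of an element of $L$ with source $U$, and let $d_0,d_1,\dots$ be its run in $\mathcal D$. Put $P_j=R_1\cdots R_j$, with $P_0=\mathrm{id}_U$, and $x_j=\rho(i_U,P_j)$. Define $m_j$ on the cube of $T_{P_j}$ by giving

- the value $d_j$ to the centre;
- the value $d_{j-1}$ to the lower face from which $R_j$ starts, if $j\ge1$ and $R_j$ is a starter;
- the value $d_{j+1}$ to the upper face at which $R_{j+1}$ ends, if $R_{j+1}$ is a terminator.

No single step joins a proper lower face to a proper upper face, so $m_j$ is a marking. Its restriction to either of these faces marks only the centre. Since starters and terminators alternate, that restriction is $m_{j-1}$ or $m_{j+1}$, respectively. Together with Lemma 5.3, this shows that the cells $(x_j,m_j)$ form a path from an initial cell with word $R_1R_2\cdots$.

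By (5) and Lemma 5.3, every $q\in\langle x_j\rangle$ contains $P_j\backslash L$. So $(x_j,m_j)$ is safe for $j\ge1$, and the path is accepting. Thus $X$ accepts $L$.

Finally, (5) says that $i_{S_P}R\le i_{S_P}P$ in $\mathcal A_L$ whenever $R\sqsubseteq P$. For each state $q$, take $F={\downarrow}\{q\}$. By Proposition 5.4, we have to test that $N(\mathcal A_L)$ accepts every $P$ with $i_{S_P}P=q$. By Lemma 3.2(3), this is an inclusion of regular word languages over $\Gamma$. ∎

## 8 Conclusion

We have shown that an HDA language is FO-definable iff it is accepted by a counter-free HDA. More generally, the groups in the completion of the quotient automaton generate the same variety as those of the language. For infinite paths, we have determined exactly which languages Büchi and Muller HDAs accept. In each case the classical construction takes place in an ST-automaton, and the completion brings it back to HDAs.

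Our counter-free HDAs are nondeterministic. This cannot be avoided in general, since even some finite languages have no deterministic HDA [10]. We do not know whether an FO-definable language which has a deterministic HDA always has one that is also counter-free. Nor do we know whether the exponential size of the completion is necessary.
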